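\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
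\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A short proof of the parabolic Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Verlinde formula for
$\dim H^0(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})$ in every genus, rank and degree, and for all parabolic data. A Hecke symmetry allows us to insert a high power of the Weyl denominator into an Euler characteristic. What remains is Riemann--Roch on a product of Jacobians.
\end{abstract}
\maketitle

\section{Introduction}

On the Jacobian of a smooth projective curve $C$ of genus $g$ there are $k^g$ independent theta functions of order $k$. The Verlinde formula extends this count to the moduli space $\sU_{C,\,\omega}$ of semistable parabolic bundles of rank $r$ and degree $d$ with parabolic datum $\omega=(k,\{\vec n(x),\vec a(x)\}_{x\in I})$. It expresses
$$D_g(r,d,\omega):=\dim H^0(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})$$
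through a product $S_\omega$ of Schur polynomials, of total degree $|\omega|$.

\begin{thm}[See Theorem \ref{main}]\label{intro}
For all $g\ge0$, $r$, $d$ and $\omega$ for which the theta line bundle is defined,
\begin{equation}\label{verlinde}
\begin{aligned}
&D_g(r,d,\omega)=(-1)^{d(r-1)}\left(\frac kr\right)^g\bigl(r(r+k)^{r-1}\bigr)^{g-1}\\
&\quad\times\sum_{\vec v}
\frac{\exp\left(2\pi i\left(\frac dr-\frac{|\omega|}{r(r+k)}\right)\sum_a v_a\right)
S_\omega\left(\exp 2\pi i\frac{\vec v}{r+k}\right)}
{\prod_{a<b}\left(2\sin\pi\frac{v_a-v_b}{r+k}\right)^{2(g-1)}},
\end{aligned}
\end{equation}
the sum being over the integer vectors with $0=v_r<\dots<v_1<r+k$.
\end{thm}

The first proofs in arbitrary rank went through conformal blocks (cf. \cite{TUY}, \cite{BL}, \cite{Fa}, \cite{Pa}). For the early proofs in rank two see \cite{Be}, and for the symplectic proofs see the survey in \cite{ST}. Sun and Zhou \cite{SZ2} gave a finite dimensional proof of Theorem \ref{intro}. They degenerate $C$ to nodal curves, apply factorization theorems and vanishing theorems obtained by reduction modulo $p$, and end with a computation on $\mathbb P^1$.

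Two other algebraic approaches keep the curve fixed. Szenes and Trapeznikova \cite{ST} compute the Euler characteristic, in positive genus and for one parabolic point, by matching wall-crossings of moduli spaces with wall-crossings of iterated residues. Teleman and Woodward \cite{TW} prove a far more general index formula on the stack of $G$-bundles. They regard the index as a distribution on the maximal torus and show by a Hecke symmetry that it is supported at regular points. They then discard the non-abelian Harder--Narasimhan strata by Atiyah's localization theorem for transversally elliptic operators. To pass from their index to $D_g$ one adds the quantization and vanishing theorems of Teleman \cite{Te}.

Our proof follows the plan of \cite{TW}, which is the closest earlier work, and simplifies it at its two most demanding steps.

The first step is the removal of the non-abelian strata. Add a full flag at one new point, with graded lines $L_1,\dots,L_r$, and let $X(\varphi)$ be the Euler characteristic of the theta bundle twisted by a Laurent polynomial $\varphi(L_1,\dots,L_r)$. By the Hecke symmetry, $X(\varphi)$ depends only on the values of $\varphi$ on a finite set where $\delta=\prod_{a<b}(1-t_a/t_b)$ has no zero. So in $X(1)$ we may replace $1$ by a multiple of a high power of $\delta$. On a non-abelian stratum some $1-L_a/L_b$ is nilpotent, and the stratum contributes zero. On an abelian stratum the power of $\delta$ clears all denominators, and the stratum contributes one coefficient of a fixed Laurent polynomial. The sum of these coefficients is \eqref{verlinde}. No distributions, residues or wall-crossings occur, and there is no induction on the genus, the rank or the number of points.

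The second step is the vanishing theorem.

\begin{thm}[See Theorem \ref{strata} and Theorem \ref{vanishing}]
The theta bundle has the same cohomology on $\sU_{C,\,\omega}$ as on the stack of all parabolic bundles, and this cohomology vanishes in positive degrees.
\end{thm}

This is known from \cite{Te}. Here we use that adding flags at more points does not change the cohomology of the stack. Once there are enough of them, depending on $i$, the group $H^i$ is computed on a smooth projective variety to which the Kawamata--Viehweg theorem applies directly.

Several ingredients are borrowed, although we prove them below. The local cohomology computation (Proposition \ref{local} and Theorem \ref{strata}) is that of \cite{Te} and \cite{TW}; Teleman credits a first case to Ramadas. The Hecke symmetry comes from \cite{BS} and \cite{TW}, and the Euler class of an abelian stratum is computed in \cite{TW}. Playing polynomial behaviour against affine Weyl symmetry is also the last step of \cite{ST}. Absorbing the canonical bundle by a shift of the level is the method of \cite{NR} and \cite{Su1}. Auxiliary parabolic points, with a codimension estimate like Lemma \ref{codim}, are used in \cite{SZ1} to produce Fano varieties. We quote only the construction of $\sU_{C,\,\omega}$ and of the Harder--Narasimhan strata, and the theorems of Borel--Weil, Riemann--Roch and Kawamata--Viehweg.

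Section 2 fixes notation and states the quoted facts on moduli. Section 3 proves the vanishing theorem and writes Euler characteristics as sums over strata. Section 4 proves the formula, and then recovers the recurrence relations of \cite{SZ2} from it.

\section{Moduli of parabolic bundles and their strata}

We work over $\C$, to which any algebraically closed field of characteristic zero reduces. For $r=1$ formula \eqref{verlinde} is the classical count $k^g$, so we assume $r\ge2$. Let $\sB$ be the smooth irreducible stack of vector bundles of rank $r$ and degree $d$ on $C$. Write $\sE$ for the universal bundle, $\pi$ for any projection along $C$, and $\sD=(\det R\pi_*\sE)^{-1}$. Pullbacks are usually left out of the notation.

\begin{defn}
A \emph{datum} $\omega$ consists of an integer $k>0$, a finite set $I\subset C$ and, for each $x\in I$, positive integers $n_1(x),\dots,n_{l_x+1}(x)$ with sum $r$ and integers $0\le a_1(x)<\dots<a_{l_x+1}(x)<k$. A \emph{parabolic bundle} is a bundle $E$ with flags of quotients
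$$E_x=Q_{x,l_x+1}\twoheadrightarrow\dots\twoheadrightarrow Q_{x,1}\twoheadrightarrow Q_{x,0}=0\qquad(x\in I),$$
where $\dim Q_{x,i}=r_i(x):=n_1(x)+\dots+n_i(x)$. A subquotient bundle $F$ inherits flags, with multiplicities $n_i^F(x)\ge0$. Its \emph{slope} is
$$\mu(F)=\frac1{\rk F}\Bigl(\chi(F)+\sum_{x,i}\frac{a_i(x)}k\,n^F_i(x)\Bigr).$$
We call $E$ \emph{semistable} (resp. \emph{stable}) if $\mu(F)\le\mu(E)$ (resp. $<$) for all subbundles $0\ne F\ne E$. The numbers $a_i(x)/k$ are the \emph{weights}.
\end{defn}

The stack $\sM_\omega$ of all parabolic bundles is a bundle of flag varieties over $\sB$. Put $d_i(x)=a_{i+1}(x)-a_i(x)$ and
$$\ell=\frac1r\Bigl(k\bigl(d+r(1-g)\bigr)-\sum_{x\in I}\sum_{i=1}^{l_x}d_i(x)r_i(x)\Bigr).$$
The theta bundle is defined when $\ell\in\Z$. For a fixed point $y\in C$ it is
$$\Theta_\omega=\sD^k\otimes\bigotimes_{x\in I}\bigotimes_{i=1}^{l_x}(\det Q_{x,i})^{d_i(x)}\otimes(\det\sE_y)^\ell .$$
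The value of $\ell$ makes scalar automorphisms act trivially on $\Theta_\omega$. Nothing below changes if the last factor is spread over several points.

\begin{thm}[\cite{MS}; Theorems 2.13 and 3.1 of \cite{Su2}]\label{git}
The open substack $\sM^{ss}_\omega$ of semistable bundles is the quotient stack of a variety by a general linear group, and the corresponding GIT quotient $\sU_{C,\,\omega}$ is projective (possibly empty). Over the stable locus, $\sM_\omega^{ss}\to\sU_{C,\,\omega}$ is a $\Gm$-gerbe. If $\ell\in\Z$, then $\Theta_\omega$ descends to an ample line bundle $\Theta_{\sU_{C,\,\omega}}$.
\end{thm}

Since taking invariants is exact, vector bundles on $\sM_\omega^{ss}$, or on a product of such stacks, have finite dimensional total cohomology, and $H^*(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})=H^*(\sM^{ss}_\omega,\Theta_\omega)$.

Let $\sH(F,G)$ be the locally free sheaf of homomorphisms $F\to G$ that respect the flags. Parabolic extensions of $F$ by $G$ are torsors under $\sH(F,G)$, and the tangent complex of $\sM_\omega$ is $R\pi_*\sH(\sE,\sE)[1]$.

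Every parabolic bundle has a unique Harder--Narasimhan filtration $0=F_0\subset\dots\subset F_s=E$, with semistable quotients $E_i=F_i/F_{i-1}$ of slopes $\mu_1>\dots>\mu_s$. Its \emph{type} $\tau$ is the list of the ranks, degrees and multiplicities of the $E_i$. Let $\sS_\tau$ be the stack of such filtered bundles of type $\tau$. Let $\sZ_\tau$ be the stack of the tuples $(E_1,\dots,E_s)$, a product of stacks of semistable bundles.

\begin{thm}[Harder--Narasimhan stratification, cf. \cite{Ni}, \cite{FH}]\label{hn}
\leavevmode
\begin{enumerate}
\item $\sS_\tau$ is a smooth, quasi-compact, locally closed substack of $\sM_\omega$. Its normal bundle has a filtration whose quotients are the vector bundles $N_{ij}=R^1\pi_*\sH(E_i,E_j)$, $i<j$, pulled back from $\sZ_\tau$.
\item The strata can be numbered so that the union $\sM_{\le m}$ of the first $m$ is open for every $m$. The codimension of its complement tends to infinity with $m$.
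\end{enumerate}
\end{thm}

In (1), the quotient of $\sH(E,E)$ by the subsheaf preserving $F_\bullet$ is filtered by the $\sH(E_i,E_j)$ with $i<j$, and these have no sections. In (2), one orders the types by $\sum_{i<j}\rk E_i\,\rk E_j\,(\mu_i-\mu_j)$. This is twice the area of the Harder--Narasimhan polygon, and it differs from the codimension by a bounded amount.

Suppose now that $I\neq\emptyset$ and that all flags are full. A subquotient $F$ then occupies a set of positions $P_x(F)=\{a\mid n_a^F(x)=1\}\subset\{1,\dots,r\}$. Let $F$ and $G$ have ranks $r_F,r_G$ and degrees $d_F,d_G$. Riemann--Roch gives
\begin{equation}\label{rr}
-\chi(\sH(F,G))=r_Gd_F-r_Fd_G+r_Fr_G(g-1)+m(F,G),
\end{equation}
where $m(F,G)$ counts the triples $(x,a,b)$ with $a\in P_x(F)$, $b\in P_x(G)$ and $a>b$. Call the weights \emph{generic} if $\mu(F)\ne\mu(G)$ whenever $F$ and $G$ occupy disjoint positions, whatever their degrees. This excludes finitely many hyperplanes. For generic weights, semistability implies stability for $E$ and for all the $E_i$. The gerbes of Theorem \ref{git} are trivialized by a graded line of a flag. Hence
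\begin{equation}\label{generic}
\sZ_\tau=M_\tau\times B\Gm^s,\qquad M_\tau\text{ smooth and projective}.
\end{equation}

\section{Vanishing theorems and the sum over strata}

Call a vector bundle $W$ on $\sM_\omega$ \emph{admissible} if it is the tensor product of a positive power of $\sD$, Schur functors of fibres $\sE_z$ ($z\in C$), and integer powers of line bundles $\det\sE_z$ and $\det Q_{x,i}$. Let $W_\tau$ be its pullback to $\sZ_\tau$ under the direct sum map. The filtration $F_\bullet$ induces a filtration of $W|_{\sS_\tau}$ whose associated graded bundle is the pullback of $W_\tau$. We write $H^*_\tau(W)$ for cohomology with supports in $\sS_\tau$, taken in the first $\sM_{\le m}$ that contains $\sS_\tau$.

\begin{nota}
Fix $\tau$, and an effective divisor $Y$ on $C$ so large that $R^1\pi_*\sH(E_j,E_i)(Y)=0$ on $\sZ_\tau$ for all $i<j$. Then $R\pi_*\sH(E_j,E_i)$ is represented by the complex of vector bundles
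$$A_{ij}=\pi_*\sH(E_j,E_i)(Y)\longrightarrow B_{ij}=\pi_*\bigl(\sH(E_j,E_i)(Y)|_Y\bigr).$$
Let $N$, $A$, $B$ be the direct sums of the $N_{ij}$, $A_{ij}$, $B_{ij}$ over $i<j$. Put $c=\rk N$ and
$$K_{m,n}=W_\tau\otimes\det N\otimes\Sym^m(N\oplus B^\vee)\otimes\textstyle\bigwedge^nA^\vee\qquad(m,n\ge0).$$
The torus $\Gm^s$ acts on every bundle on $\sZ_\tau$, with $t_i$ scaling $E_i$. Only the invariant summand has cohomology. For a character of $\Gm^s$ we set
$$\wt(t_1^{e_1}\cdots t_s^{e_s})=\sum_ie_i(\mu_i-\mu),\qquad\mu=\mu(E).$$
\end{nota}

\begin{prop}\label{local}
Let $W$ be admissible. Then $H^*_\tau(W)$ is finite dimensional, and its Euler characteristic is the finite sum
\begin{equation}\label{chitau}
\chi_\tau(W)=\sum_{m,n}(-1)^{c+n}\chi(\sZ_\tau,K_{m,n}).
\end{equation}
If all characters occurring in $W_\tau$ have $\wt<0$, then $H^*_\tau(W)=0$.
\end{prop}

\begin{proof}
Let $\sN$ be the normal bundle of $\sS_\tau$. The only nonzero local cohomology sheaf of $W$ along $\sS_\tau$ is in degree $c$. It has an exhaustive filtration by order of pole, with quotients $W\otimes\det\sN\otimes\Sym^m\sN$, $m\ge0$. These are filtered in turn by bundles pulled back from $\sZ_\tau$, with direct sum $W_\tau\otimes\det N\otimes\Sym^mN$.

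Factor $\sS_\tau\to\sZ_\tau$ into $s-1$ steps, choosing for $j=2,\dots,s$ the extension $F_j$ of $E_j$ by $F_{j-1}$. Step $j$ is the quotient stack $[B_j/A_j]$, where $A_j\to B_j$ is the complex defined as above from $\sH(E_j,F_{j-1})$, and $A_j$ acts by translations. The derived direct image of $\sO$ along this step is the cohomology of the vector group $A_j$ with values in $\Sym B_j^\vee$. This is the Koszul complex $\Sym B_j^\vee\otimes\bigwedge^\bullet A_j^\vee$, a direct sum of finite complexes of vector bundles. Moreover $A_j$ and $B_j$ are filtered by the $A_{ij}$ and $B_{ij}$ with $i<j$.

By the projection formula, the complex computing $H_\tau^*(W)$ is therefore built, by extensions and increasing unions, from pieces whose direct sum is $\bigoplus_{m,n} R\Gamma(\sZ_\tau,K_{m,n})[-c-n]$. Here we use that cohomology commutes with increasing unions on our quasi-compact stacks.

The characters occurring in $N$, $A^\vee$ and $B^\vee$ are the $t_j/t_i$ with $i<j$, and they have $\wt<0$. So only finitely many $K_{m,n}$ have an invariant summand, and none does under the last hypothesis. The assertions now follow from the long exact sequences.
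\end{proof}

\begin{thm}\label{strata}
\leavevmode
\begin{enumerate}
\item If $\ell\in\Z$, then $H^*(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})=H^*(\sM_\omega,\Theta_\omega)$.
\item If $W$ is admissible, then $H^*(\sM_\omega,W)$ is finite dimensional, and $\chi(\sM_\omega,W)=\sum_\tau\chi_\tau(W)$ with finitely many nonzero terms.
\end{enumerate}
\end{thm}

\begin{proof}
Removing a closed substack of codimension at least $i+2$ from a smooth stack does not change $H^i$ of a vector bundle. So for each $i$ we have $H^i(\sM_\omega,W)=H^i(\sM_{\le m},W)$ when $m$ is large. By the long exact sequences of local cohomology, it suffices to show that $H^*_\tau(W)=0$ for all unstable $\tau$ in (1), and for all but finitely many $\tau$ in (2).

(1) The exponent of $t_i$ in the character of $(\Theta_\omega)_\tau$ is
$$-k\chi(E_i)+\sum_{x,j}\bigl(a_{l_x+1}(x)-a_j(x)\bigr)n_j^{E_i}(x)+\ell\rk E_i=-k\rk E_i\,(\mu_i-\mu).$$
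Hence $\wt=-k\sum_i\rk E_i\,(\mu_i-\mu)^2$, which is negative when $s>1$.

(2) Put $\|\tau\|=\max_i|\mu_i-\mu|$. The character of $\sD_\tau$ is $\prod t_i^{-\chi(E_i)}$, and $\chi(E_i)=\rk E_i\,(\mu_i-\mu)+O(1)$. The other factors of $W$ contribute bounded exponents. So $\wt\le-\|\tau\|^2+O(\|\tau\|)$ on $W_\tau$. Only finitely many types have $\|\tau\|$ below a given bound.
\end{proof}

We turn to the vanishing theorem. Let $I'\supset I$ be a nonempty finite subset of $C$. For $x\in I$ let $\alpha_1(x)\le\dots\le\alpha_r(x)$ be the integers $a_i(x)$, each repeated $n_i(x)$ times. For $x\in I'\setminus I$ let all $\alpha_a(x)$ be zero. Let $\omega'$ be the datum with full flags at the points of $I'$ and with integers
$$k'=k+2r,\qquad\alpha'_a(x)=\alpha_a(x)+2(a-1).$$

\begin{lem}\label{codim}
If $2|I'|>k'$, the bundles that are not $\omega'$-stable have codimension at least $2|I'|/k'-1$ in $\sM_{\omega'}$.
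\end{lem}

\begin{proof}
Such a bundle is an extension $0\to F\to E\to G\to0$ with $\mu(F)\ge\mu(G)$. The stack of extensions with given discrete invariants has dimension $\dim\sM_{\omega'}+\chi(\sH(F,G))$ and is representable over $\sM_{\omega'}$. So it suffices to bound $-\chi(\sH(F,G))$ from below. With $e=r_Gd_F-r_Fd_G$, the inequality of slopes reads
$$k'e+\sum_{x\in I'}\ \sum_{a\in P_x(F),\,b\in P_x(G)}\bigl(\alpha'_a(x)-\alpha'_b(x)\bigr)\ge0.$$
A term of the sum is at most $k'-2$ if $a>b$, and at most $-2$ if $a<b$. Hence $k'(e+m(F,G))\ge2|I'|r_Fr_G$. Now \eqref{rr} gives
$-\chi(\sH(F,G))\ge r_Fr_G(2|I'|/k'+g-1)$.
\end{proof}

The Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{La} states that a line bundle $L$ on a smooth projective variety $M$ has no higher cohomology if $L\otimes K_M^{-1}$ is nef and big.

\begin{thm}\label{vanishing}
If $\ell\in\Z$, then $H^i(\sM_\omega,\Theta_\omega)=0$ for all $i>0$.
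\end{thm}

\begin{proof}
Fix $i>0$ and choose $I'$ with $2|I'|/k'-1\ge i+2$. Move the weights of $\omega'$ to nearby generic rational weights, so close that strict inequalities of slopes are preserved. Let $M$ be the smooth projective moduli space for the new weights. It contains all $\omega'$-stable bundles, and all its points are $\omega'$-semistable. The map $\sM_{\omega'}\to\sM_\omega$ is a bundle of flag varieties. Together with Lemma \ref{codim} this gives
$$H^i(\sM_\omega,\Theta_\omega)=H^i(\sM_{\omega'},\Theta_\omega)=H^i(M,\Theta_\omega).$$
It remains to show that $\Theta_\omega\otimes K_M^{-1}$ is nef and big.

The number $\ell$ of the datum $\omega'$ is the integer $\ell+2\chi(E)-|I'|(r-1)$. So $\Theta_{\omega'}$ is the pullback of an ample bundle under $M\to\sU_{C,\,\omega'}$. This map is injective on the nonempty open set of $\omega'$-stable bundles. Hence $\Theta':=c_1(\Theta_{\omega'})$ is nef and big on $M$.

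Let $\theta$ denote the principal polarization of the Jacobian. The bundle $K_M^{-1}$ is the product of $(\det R\pi_*\mathcal End\,\sE)^{-1}$ and the anticanonical bundles $(\det\sE_x)^{1-r}\otimes\bigotimes_{a<r}(\det Q_{x,a})^2$ of the flag varieties. By Grothendieck--Riemann--Roch the first factor has class
$2r\,c_1(\sD)+2\chi(E)\,c_1(\sE_y)-2\det^*\theta$. Therefore, in $H^2(M,\mathbb Q)$,
$$c_1(\Theta_\omega\otimes K_M^{-1})=\Theta'-2\,{\det}^*\theta .$$
Let $M_0$ be a component of a fibre of $\det:M\to J^d_C$. Tensor product is a finite surjective map $f:J_C^0\times M_0\to M$. We have $f^*\det^*\theta=r^2\theta$, and Grothendieck--Riemann--Roch gives $f^*\Theta'=rk'\theta+\Theta'|_{M_0}$. Thus
$$f^*(\Theta'-2\,{\det}^*\theta)=rk\,\theta+\Theta'|_{M_0}=\frac k{k'}\,f^*\Theta'+\frac{2r}{k'}\,\Theta'|_{M_0}.$$
The first summand on the right is nef and big, and the second is nef. So $\Theta'-2\det^*\theta$ is nef and big.
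\end{proof}

\section{Proof of the Verlinde formula}

For $x\in I$ let $\lambda_x$ be the partition in which $k-a_i(x)$ occurs $n_i(x)$ times, and let $S_{\lambda_x}(t_1,\dots,t_r)$ be its Schur polynomial. Put $S_\omega=\prod_xS_{\lambda_x}$ and $|\omega|=\sum_x|\lambda_x|$. We also use the notation
$$h=r+k,\qquad\rho=(r-1,\dots,1,0),\qquad\Lambda=\Bigl\{\nu\in\Z^r\Bigm|\sum\nu_a=0\Bigr\}.$$
The group ring $\C[\Lambda]$ consists of the Laurent polynomials in $t_1,\dots,t_r$ that are homogeneous of degree zero. It contains
$$\delta=\prod_{a<b}(1-t_a/t_b),\qquad\bar\delta=\prod_{a<b}(1-t_b/t_a),$$
which differ by a unit. Let $\Gamma$ be the group of $r$-tuples of $h$-th roots of unity, modulo the constant tuples. It is the character group of $\Lambda/h\Lambda$ and has order $h^{r-1}$. Let $\Gamma^{reg}$ be the subset where the coordinates are distinct, that is, where $\delta\ne0$.

\begin{thm}\label{main}
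Formula \eqref{verlinde} holds for every datum $\omega$ with $\ell\in\Z$.
\end{thm}

\begin{proof}
Adding a multiple of $(1,\dots,1)$ to $\lambda_x$ does not change the right hand side of \eqref{verlinde}. We use this to make the last part of each $\lambda_x$ zero. Then $|\omega|=\sum d_i(x)r_i(x)$. By the Borel--Weil theorem, the derived direct image of $\Theta_\omega$ on $\sB$ is the vector bundle
$$\sV=\sD^k\otimes\bigotimes_{x\in I}\mathbb S_{\lambda_x}(\sE_x)\otimes(\det\sE_y)^\ell .$$
Choose $p\in C\setminus(I\cup\{y\})$. Let $\sP\to\sB$ be the stack of bundles with a full flag at $p$ only, and let $L_a=\ker(Q_{p,a}\to Q_{p,a-1})$. Define a linear form $X$ on $\C[\Lambda]$ by
$$X(t^\nu)=\chi(\sP,\sV\otimes L_1^{\nu_1}\otimes\dots\otimes L_r^{\nu_r}).$$
Stratify $\sP$ using generic weights at $p$. By Theorem \ref{strata}(2), $X$ is well defined and $X=\sum_\tau X_\tau$, where $X_\tau$ is defined with $\chi_\tau$ in place of $\chi$. By Theorems \ref{strata}(1) and \ref{vanishing},
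$$D_g(r,d,\omega)=X(1).$$

Every function on $\Gamma$ is the restriction of an element of $\C[\Lambda]$. So we can choose
\begin{equation}\label{phi}
\varphi\in\delta^{\,r^2g+1}\,\C[\Lambda]\qquad\text{with}\qquad\varphi=1\ \text{ on }\Gamma^{reg}.
\end{equation}
The number $(hd-|\omega|)/r=d+k(g-1)+\ell$ is an integer. Put
$$\Psi=(t_1\cdots t_r)^{(hd-|\omega|)/r}S_\omega(t),\qquad\Phi=\frac{\varphi\,\delta\,\Psi}{(\delta\bar\delta)^g}.$$
Both are homogeneous Laurent polynomials of degree $hd$, so they define functions on $\Gamma$. Moreover $\Phi$ is divisible by $\delta$.

By Lemma \ref{hecke} below, $X(1)=X(\varphi)$. By Lemmas \ref{nonabelian} and \ref{abelian} below, $X(\varphi)$ equals $(-1)^{d(r-1)}(kh^{r-1})^g$ times the sum of the coefficients in $\Phi$ of the monomials $t^{h\xi}$, $\xi\in\Z^r$. That sum is the average of $\Phi$ over $\Gamma$. Hence
$$D_g(r,d,\omega)=(-1)^{d(r-1)}\frac{(kh^{r-1})^g}{h^{r-1}}\sum_{t\in\Gamma^{reg}}\frac{\delta(t)\Psi(t)}{|\delta(t)|^{2g}}.$$
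Since $1/\bar\delta=t^\rho/\prod_{a<b}(t_a-t_b)$, the Vandermonde identity gives $\sum_{\sigma\in\mathfrak S_r}1/\bar\delta(\sigma t)=1$. Equivalently, $\sum_\sigma\delta(\sigma t)=|\delta(t)|^2$. Averaging over $\mathfrak S_r$ we obtain
\begin{equation}\label{sym}
D_g(r,d,\omega)=(-1)^{d(r-1)}\frac{(kh^{r-1})^g}{r!\,h^{r-1}}\sum_{t\in\Gamma^{reg}}\frac{\Psi(t)}{|\delta(t)|^{2g-2}}.
\end{equation}
Normalize $t_r=1$ and order the other coordinates. This replaces the sum by $(r-1)!$ times the sum over the points $t=\exp(2\pi i\,\vec v/h)$ with $0=v_r<\dots<v_1<h$. At such a point $|\delta(t)|=\prod_{a<b}2\sin\pi\frac{v_a-v_b}h$. Finally $(kh^{r-1})^g/(rh^{r-1})=(k/r)^g(rh^{r-1})^{g-1}$, and we have \eqref{verlinde}.
\end{proof}

\begin{lem}\label{hecke}
For $\psi\in\C[\Lambda]$, the number $X(\psi)$ depends only on the restriction of $\psi$ to $\Gamma^{reg}$.
\end{lem}

\begin{proof}
Let $q$ be the $\mathbb P^1$-bundle of a rank two bundle $G$, with tautological sequence $0\to L''\to q^*G\to L'\to0$. For $m\ge n$,
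$$q_*(L'^{\,m}\otimes L''^{\,n})\cong\Sym^{m-n}G\otimes(\det G)^n\cong R^1q_*(L'^{\,n-1}\otimes L''^{\,m+1}),$$
and the other direct images of these two bundles vanish. For $m=n-1$ all direct images vanish. So for any $m,n$, the substitution $(m,n)\mapsto(n-1,m+1)$ changes the sign of $\chi(q^*W\otimes L'^{\,m}\otimes L''^{\,n})$.

A point of $\sP$ is a chain of bundles $\dots\supset E^{-1}\supset E^0\supset E^1\supset\cdots$, with $E^a=\ker(E\to Q_{p,a})$ for $0\le a\le r$ and $E^{a+r}=E^a(-p)$. We have $L_a=E^{a-1}/E^a$, and $L_0\cong L_r$. Forgetting the terms with index congruent to $a$ modulo $r$ makes $\sP$ a $\mathbb P^1$-bundle, with $G=E^{a-1}/E^{a+1}$, $L'=L_a$ and $L''=L_{a+1}$. The other $L_b$ come from the base.

For $1\le a<r$ the bundle $\sV$ also comes from the base. So $X(t^\nu)$ changes sign under
$$(\nu_a,\nu_{a+1})\mapsto(\nu_{a+1}-1,\nu_a+1).$$
For $a=0$ the bundle $\sV\otimes L_1^k$ comes from the base, because $\sD\otimes L_1=(\det R\pi_*E^1)^{-1}$. So $X(t^\nu)$ changes sign under
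$$(\nu_r,\nu_1)\mapsto(\nu_1-k-1,\nu_r+k+1).$$
In the variable $\eta=\nu+\rho$, the first rule says that $X(t^\nu)$ is alternating. The second says that it changes sign under $(\eta_r,\eta_1)\mapsto(\eta_1-h,\eta_r+h)$. Combining them, $X(t^\nu)$ is unchanged when $h$ is added to one coordinate and subtracted from another. It is thus a function on $\Lambda/h\Lambda$, and Fourier inversion gives
$$X(\psi)=\sum_{z\in\Gamma}c(z)\psi(z),\qquad c(z)=h^{1-r}\sum_{\nu\in\Lambda/h\Lambda}X(t^\nu)z^{-\nu}.$$
If $z_a=z_b$ with $a\neq b$, exchanging $\eta_a$ and $\eta_b$ preserves $z^{-\nu}$ and changes the sign of $X(t^\nu)$. Hence $c(z)=0$.
\end{proof}

Call a stratum of $\sP$ \emph{abelian} if all the $E_i$ have rank one. In the next two lemmas $\varphi$ is as in \eqref{phi}.

\begin{lem}\label{nonabelian}
If $\tau$ is not abelian, then $X_\tau(\varphi)=0$.
\end{lem}

\begin{proof}
Two positions $a<b$ belong to the same $E_i$. Then $\Gm^s$ acts trivially on $L=L_a\otimes L_b^{-1}$, so $L$ is a line bundle on the variety $M_\tau$ of \eqref{generic}. Since $(1-t_a/t_b)^{r^2g+1}$ divides $\varphi$, formula \eqref{chitau} writes $X_\tau(\varphi)$ as a finite linear combination of numbers
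$$\chi\bigl(M_\tau,(1-L)^{r^2g+1}\otimes G\bigr),$$
with $G$ a vector bundle on $M_\tau$. A piece $E_i$ of rank $n$ contributes $n^2(g-1)+1+\binom n2\le n^2g$ to $\dim M_\tau$. So $\dim M_\tau\le r^2g$ and $(1-\ch L)^{r^2g+1}=0$. By Riemann--Roch all these numbers vanish.
\end{proof}

For an abelian stratum, relabel the line bundles so that $E_a$ is the one in position $a$, and put $\xi_a=\deg E_a$. Their order in the filtration is determined by their slopes, which are distinct. So the abelian strata correspond bijectively to the vectors $\xi\in\Z^r$ with $\sum\xi_a=d$.

\begin{lem}\label{abelian}
For the abelian stratum $\tau$ given by $\xi$, the number $X_\tau(\varphi)$ is $(-1)^{d(r-1)}(kh^{r-1})^g$ times the coefficient of $t^{h\xi}$ in $\Phi$.
\end{lem}

\begin{proof}
Here $M_\tau=\prod_aJ_C^{\xi_a}$, and $E_a$ is the Poincar\'e bundle normalized at $p$, twisted by the character $t_a$. The Todd class of $M_\tau$ is $1$. So we evaluate \eqref{chitau} by taking Chern characters, recording the action of $\Gm^r$ by the variables $t_a$, integrating over $M_\tau$, and taking the constant term in $t$.

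Let $\theta_a$ and $\theta_{ab}$ be the pullbacks of $\theta$ under the maps from $M_\tau$ to Jacobians defined by $E_a$ and by $E_a^{-1}\otimes E_b$. Grothendieck--Riemann--Roch gives
$$\ch R\pi_*E_a=t_a(\xi_a+1-g-\theta_a),\qquad
-\ch R\pi_*\sH(E_a,E_b)=\frac{t_b}{t_a}(c_{ab}+\theta_{ab}),$$
where $c_{ab}=-\chi(\sH(E_a,E_b))$. By \eqref{rr}, for $a<b$,
$$c_{ba}=\xi_b-\xi_a+g,\qquad c_{ab}+c_{ba}=2g-1.$$
Every fibre $(E_a)_z$ has Chern character $t_a$. So $\sV\otimes\varphi(L_1,\dots,L_r)$ contributes the factor
\begin{equation}\label{factor1}
e^{k\sum\theta_a}\ t^{-k\xi}\,(t_1\cdots t_r)^{k(g-1)+\ell}\,S_\omega(t)\,\varphi(t).
\end{equation}

The rest of \eqref{chitau} is a product over pairs of indices. Suppose that $E_i$ precedes $E_j$ in the filtration, and put $u=t_j/t_i$. Then
$$\ch N_{ij}=u(c_{ij}+\theta_{ij}),\qquad\ch(B_{ij}^\vee-A_{ij}^\vee)=u(c_{ji}-\theta_{ij}),$$
and the sum of these two classes is $(2g-1)u$. By the splitting principle, the series $\sum_{m,n}(-1)^n\ch(\Sym^mG\otimes\bigwedge^nG')$ depends only on $\ch G-\ch G'$. Including the sign and $\det N_{ij}$, the pair therefore contributes
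$$e^{\theta_{ij}}\,(-u)^{c_{ij}}(1-u)^{1-2g},$$
expanded in powers of $u$. The factor $\varphi$ clears all these denominators, so we may treat the series as rational functions. As such, the last expression is symmetric in $i$ and $j$, because $c_{ij}+c_{ji}=2g-1$. Whatever the order of the filtration, the product over all pairs is thus
\begin{equation}\label{factor2}
\begin{aligned}
&\prod_{a<b}e^{\theta_{ab}}\Bigl(-\frac{t_a}{t_b}\Bigr)^{\xi_b-\xi_a+g}\Bigl(1-\frac{t_a}{t_b}\Bigr)^{1-2g}\\
&\qquad=e^{\sum_{a<b}\theta_{ab}}\,(-1)^{d(r-1)}\,t^{-r\xi}\,(t_1\cdots t_r)^d\,\frac{\delta}{(\delta\bar\delta)^g}.
\end{aligned}
\end{equation}
The product of \eqref{factor1} and \eqref{factor2} is
$$(-1)^{d(r-1)}\,t^{-h\xi}\,\Phi(t)\,\exp\Bigl(k\sum_a\theta_a+\sum_{a<b}\theta_{ab}\Bigr).$$

It remains to integrate the exponential. Write $\theta=\sum_{j=1}^g\beta_j\gamma_j$ in a symplectic basis of $H^1(J^0_C,\Z)$, and let $\beta_{aj},\gamma_{aj}$ be these classes on the $a$-th factor. The exponent is $\sum_j\sum_{a,b}R_{ab}\,\beta_{aj}\gamma_{bj}$, where the matrix $R$ has $h-1$ on the diagonal and $-1$ elsewhere. The eigenvalues of $R$ are $k,h,\dots,h$. So the integral is $(\det R)^g=(kh^{r-1})^g$.
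\end{proof}

This completes the proof of the Verlinde formula. We close by deducing from it the two recurrence relations on which \cite{SZ2} is based. Write $\omega\cup\lambda$ for $\omega$ with one more point carrying the partition $\lambda$, taken up to multiples of $(1,\dots,1)$, and put $\lambda^*=(k-\lambda_r,\dots,k-\lambda_1)$. The second relation involves the limiting case $\lambda_1-\lambda_r=k$, where we read $D_g$ as $\dim H^0(\sM_\omega,\Theta_\omega)$. Formula \eqref{verlinde} holds for this number too, since the proofs of Lemma \ref{codim} and Theorem \ref{vanishing} use only $a_{l_x+1}(x)\le k$.

\begin{cor}
We have
\begin{align*}
D_{g+1}(r,d,\omega)&=\sum_\lambda D_g(r,d,\omega\cup\lambda\cup\lambda^*),\\
D_{g_1+g_2}(r,d,\omega_1\cup\omega_2)&=\sum_\lambda D_{g_1}(r,0,\omega_1\cup\lambda)\,D_{g_2}(r,d,\omega_2\cup\lambda^*).
\end{align*}
The first sum is over $k>\lambda_1\ge\dots\ge\lambda_r\ge0$. The second is over $k\ge\lambda_1\ge\dots\ge\lambda_r=0$ with $|\omega_1|+|\lambda|$ divisible by $r$.
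\end{cor}

\begin{proof}
For a function $f$ of $r$-element sets $t$ of $h$-th roots of unity, put $\langle f\rangle=h^{-r}\sum_t|\delta(t)|^2f(t)$. With $H=kh^{r-1}/|\delta|^2$, formula \eqref{sym} reads $D_g=(-1)^{d(r-1)}\langle H^g\Psi\rangle$. Adding $\lambda$ and $\lambda^*$ multiplies $\Psi$ by $|S_\lambda|^2$. Summing over the first range, the Cauchy--Binet formula gives
$$|\delta|^2\sum_\lambda|S_\lambda|^2=\det\Bigl(\sum_{m=0}^{h-2}(t_a/t_b)^m\Bigr)_{a,b}=\det R.$$
So $\sum_\lambda|S_\lambda|^2=H$, which is the first relation.

By Cauchy--Binet again, the $S_\lambda$ with $k\ge\lambda_1\ge\dots\ge\lambda_r\ge0$ form an orthonormal basis for $\langle f\bar f'\rangle$. So $f=H^{g_1}S_{\omega_1}$ equals $\sum_\lambda\langle fS_\lambda\rangle\overline{S_\lambda}$. By homogeneity, only terms with $|\lambda|\equiv-|\omega_1|$ modulo $h$ occur. Up to sign, $S_\lambda$ depends only on the set of residues of $\eta=\lambda+\rho$ modulo $h$. Each set that occurs has exactly one lift with $\eta_1>\dots>\eta_r>\eta_1-h$ and $|\lambda|=-|\omega_1|$. Up to multiples of $(1,\dots,1)$, these lifts are the $\lambda$ of the second range, and for them $\langle fS_\lambda\rangle=D_{g_1}(r,0,\omega_1\cup\lambda)$. Substituting the expansion of $f$ into $\langle H^{g_1+g_2}\Psi\rangle$ gives the second relation.
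\end{proof}

\end{document}
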